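\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathrm{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\aut}{\operatorname{Aut}}

\title{Automorphisms of products of toric varieties via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification}: 14M25, 14J50, 14L30.\\
\mbox{\hspace{11pt}}{\it Key words}: toric varieties, automorphism group schemes, rigidity, fixed loci.}

\begin{document}

\begin{abstract}
Liendo and Lucchini Arteche computed the automorphism group scheme of a product of complete toric varieties over any field. We give a short proof of their theorem that needs neither Demazure's description of the automorphism group nor an analysis of automorphisms of fans. It rests on one observation: each factor is a component of the fixed locus of a torus, and such a component splits along every product decomposition of the ambient variety.
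\end{abstract}

\maketitle

\section*{Introduction}

We work over a field $\KK$. Varieties are separated, geometrically integral and of finite type, and algebraic groups are group schemes of finite type, possibly non-reduced. By a \emph{toric variety} we mean a normal variety with an action of a split torus $T$ and an equivariant open embedding of $T$. We call it \emph{indecomposable} if it is neither a point nor a product of two toric varieties of positive dimension. For a complete variety $X$, the automorphism functor is a group scheme $\aut_X$ locally of finite type \cite[Thm.~3.7]{MO}, whose neutral component $\aut^0_X$ is an algebraic group.

This note gives a new proof of the following result of Liendo and Lucchini Arteche \cite[Thm.~1]{LLA}.

\begin{theorem}\label{thm main}
Let $X=X_1^{r_1}\times\cdots\times X_n^{r_n}$, where $r_i\geq 1$ and the $X_i$ are indecomposable complete toric varieties, no two of them isomorphic. Then the natural homomorphism
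\[
\Phi\colon \prod_{i=1}^n\bigl(\aut_{X_i}^{r_i}\rtimes S_{r_i}\bigr)\longrightarrow \aut_X,
\]
in which the constant group $S_{r_i}$ permutes the copies of $X_i$, is an isomorphism of group schemes.
\end{theorem}

In the hypotheses, products and isomorphisms are understood in the toric sense. This is their weakest reading, so the version for abstract varieties is covered as well.

The heart of the proof is a statement in which no toric structure appears.

\begin{theorem}\label{thm fixed}
Assume that $\KK$ is algebraically closed. Let $Y_1,\ldots,Y_m$ be complete varieties of positive dimension such that, for every $i$,
\begin{enumerate}[$(a)$]
\item $Y_i$ is not isomorphic to a product of two varieties of positive dimension;
\item some connected algebraic group $G_i$ acts on $Y_i$ with an isolated fixed point.
\end{enumerate}
Then for every automorphism $\varphi=(\varphi_1,\ldots,\varphi_m)$ of $Y_1\times\cdots\times Y_m$ there are a permutation $\sigma\in S_m$ and isomorphisms $\psi_i\colon Y_i\to Y_{\sigma(i)}$ such that $\varphi_{\sigma(i)}(y_1,\ldots,y_m)=\psi_i(y_i)$ for all $i$.
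\end{theorem}

The proof in \cite{LLA} first extends Demazure's structure theorem \cite{De} to singular toric varieties. This involves constructing the root subgroups, computing the Lie algebra of $\aut_X$ and proving that $\aut_X$ is smooth. The authors then determine the roots of a product and prove a splitting lemma for fans. Related splitting results for fans are found in \cite[Thm.~2.2]{Ha}, \cite[Lem.~3.10]{BDM} and \cite[Thm.~1.1]{BG}. None of these steps is needed here. We use instead the rigidity lemma and the two paragraphs that prove Theorem~\ref{thm fixed}. We do share with \cite{LLA} an appeal to the conjugacy of maximal tori, but only to check that the $X_i$ remain non-isomorphic as varieties over $\overline{\KK}$.

Statements close to Theorem~\ref{thm fixed} are known for projective varieties. The nearest is due to Buch \cite[Cor.~5.11]{Bu}, who treats factors that have Chow groups $A_0\simeq A_1\simeq\mathbb{Z}$ and an action of a connected solvable linear group with finitely many fixed points. Petracci and Villa \cite[Lem.~6.1]{PV} use cones of curves to handle a product of two non-isomorphic indecomposable klt Fano varieties. Druel \cite[Lem.~4.6]{Dr} splits the contractions of a product of two normal complex projective varieties, one of which has irregularity zero. These results do not cover all complete toric varieties, which need not be projective.

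The four lemmas below are standard, and we include their proofs. What is new, to our knowledge, is the use of fixed loci in Section~\ref{sec fixed} and the resulting proof of Theorem~\ref{thm main}.

\section{Preliminaries on complete varieties}\label{sec prelim}

In this section $\KK$ is algebraically closed. We first recall Mumford's rigidity lemma (cf.~\cite[Prop.~6.1]{GIT}).

\begin{lemma}\label{lem rigidity}
Let $Y$ be a complete variety, $Z$ a variety and $S$ an irreducible scheme of finite type, possibly non-reduced. If a morphism $f\colon Y\times S\to Z$ contracts $Y\times\{s_0\}$ to a point for some $s_0\in S(\KK)$, then $f$ factors through the projection to $S$.
\end{lemma}

\begin{proof}
Choose $y_0\in Y(\KK)$ and put $f'(y,s)=f(y_0,s)$. Suppose that $f$ contracts $Y\times\{s\}$ to a point, where $s\in S(\KK)$, and let $V$ be an affine open neighbourhood of that point. As $Y$ is complete, $s$ has an affine open neighbourhood $U$ with $f(Y\times U)\subset V$. Since $\OO(Y\times U)=\OO(U)$, we have $f=f'$ on $Y\times U$.

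Taking $s=s_0$, we find that $f$ and $f'$ agree on a dense open subset, hence on all $\KK$-points. So the previous paragraph applies to every $s\in S(\KK)$, and $f=f'$.
\end{proof}

A consequence is Blanchard's lemma for products (cf.~\cite[\S I.1]{Bl} and \cite[Cor.~7.2.3]{Br}).

\begin{lemma}\label{lem diagonal}
Every action of a connected algebraic group $G$ on a product $Y=Y_1\times\cdots\times Y_m$ of complete varieties is diagonal. That is, there are actions of $G$ on the $Y_j$ making the projections $p_j\colon Y\to Y_j$ equivariant.
\end{lemma}

\begin{proof}
Write $Y=W\times Y_j$. A connected algebraic group is irreducible, so $G\times Y_j$ is irreducible. The morphism
\[
W\times(G\times Y_j)\to Y_j,\qquad (w,g,z)\mapsto p_j\bigl(g\cdot(w,z)\bigr),
\]
contracts $W\times\{(1,z)\}$ for any $z\in Y_j(\KK)$. By Lemma~\ref{lem rigidity}, we have $p_j(g\cdot y)=a_j(g,p_j(y))$ for a morphism $a_j\colon G\times Y_j\to Y_j$. Applying $p_j$ to the identities $1\cdot y=y$ and $(gh)\cdot y=g\cdot(h\cdot y)$ shows that $a_j$ is an action.
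\end{proof}

\section{Proof of Theorem \ref{thm fixed}}\label{sec fixed}

Fixed loci and their irreducible components are given their reduced structure.

\begin{proof}[Proof of Theorem \ref{thm fixed}]
Fix $i$ and write $Y_1\times\cdots\times Y_m=Y_i\times W$. By $(b)$, the connected group $G=\prod_{l\neq i}G_l$ acts on $W$ with an isolated fixed point $w$. Let $G$ act trivially on $Y_i$. Then $Y_i\times\{w\}$ is an irreducible component of the fixed locus $F=Y_i\times W^G$. Now $\varphi(F)$ is the fixed locus of the conjugate action $(g,y)\mapsto\varphi(g\cdot\varphi^{-1}(y))$, which is diagonal by Lemma~\ref{lem diagonal}. Hence $\varphi(F)=F_1\times\cdots\times F_m$ with $F_j\subset Y_j$ closed. The irreducible components of a product are products of irreducible components, so $\varphi$ restricts to an isomorphism
\begin{equation}\label{eq slice}
Y_i\times\{w\}\xrightarrow{\ \sim\ } Z_1\times\cdots\times Z_m
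\end{equation}
for some closed subvarieties $Z_j\subset Y_j$. By $(a)$, exactly one $Z_j$ is not a point. Call its index $\sigma(i)$.

If $j\neq\sigma(i)$, then $\varphi_j$ contracts $Y_i\times\{w\}$, so $\varphi_j$ is independent of $y_i$ by Lemma~\ref{lem rigidity}. Letting $i$ vary, we see that $\varphi_j$ depends only on the coordinates $y_i$ with $\sigma(i)=j$. No $\varphi_j$ is constant, so the map $\sigma$ from $\{1,\ldots,m\}$ to itself is surjective, hence a permutation. Thus $\varphi_{\sigma(i)}(y)=\psi_i(y_i)$ for a surjective morphism $\psi_i\colon Y_i\to Y_{\sigma(i)}$. By \eqref{eq slice}, $\psi_i$ is also a closed immersion, and so it is an isomorphism.
\end{proof}

\begin{remark}
Hypothesis $(b)$ cannot be dropped. An elliptic curve $E$ satisfies $(a)$, and $E\times E$ has the automorphism $(x,y)\mapsto(x+y,y)$ (cf.~\cite[Rem.~4]{LLA}). Here a connected group acts on $E$ by translations, so it fixes either every point or none.
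\end{remark}

\section{Proof of Theorem \ref{thm main}}\label{sec main}

We need two basic facts about fans (see \cite[Ch.~3]{CLS}, and \cite[\S1]{LLA} for the conventions over an arbitrary field). First, toric varieties and toric morphisms form a category equivalent to that of fans, compatibly with products and field extensions. Second, the fixed points of the torus correspond to the full-dimensional cones, so on a complete toric variety they form a finite non-empty set.

The next two lemmas restate the hypotheses of Theorem~\ref{thm main} in terms of the underlying varieties.

\begin{lemma}\label{lem factors}
Assume that $\KK$ is algebraically closed. If a complete toric variety $Y$ is a product $Z_1\times Z_2$ of two varieties, then this is a product of toric varieties for suitable toric structures on $Z_1$ and $Z_2$.
\end{lemma}

\begin{proof}
Each $Z_j$ is complete, and it is normal because the projection $p_j\colon Y\to Z_j$ is faithfully flat. By Lemma~\ref{lem diagonal}, the torus $T\subset Y$ acts on $Z_j$ with $p_j$ equivariant. The open set $T_j=p_j(T)$ is the orbit of $p_j(1)$, so it is the torus $T/H_j$, where $H_j$ is the scheme-theoretic stabilizer of that point. The group $H_j$ acts trivially on $T_j$, hence on $Z_j$ by density. So $Z_j$ is a toric variety with torus $T_j$. Finally, $T$ is an open subgroup of the connected group $T_1\times T_2$, and therefore equals it.
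\end{proof}

The second lemma is classical, and so is its proof (cf.~\cite[Prop.~2.1]{Ha} and \cite[\S2]{LLA}).

\begin{lemma}\label{lem structures}
Assume that $\KK$ is algebraically closed. Any two toric structures on a complete variety $Y$ are isomorphic.
\end{lemma}

\begin{proof}
The two structures are given by tori $T,T'\subset\aut_Y$ and base points $y,y'$ in their open orbits. An automorphism commuting with $T$ preserves $T\cdot y$. It therefore agrees with some $t\in T(\KK)$ at $y$, hence on $T\cdot y$, hence everywhere. So $T$ is a maximal torus, and so is $T'$.

By Chevalley's theorem \cite[Thm.~2]{Br}, the group $(\aut^0_Y)_{\mathrm{red}}$ is an extension of an abelian variety by a smooth connected affine group. The latter contains $T$ and $T'$, and its maximal tori are conjugate \cite[Cor.~11.3]{Bo}. Choose $g$ with $gTg^{-1}=T'$. Then $g$ maps $T\cdot y$ onto $T'\cdot y'$, and after multiplying $g$ by an element of $T'(\KK)$ we have $g(y)=y'$. The identity $g(t\cdot y)=(gtg^{-1})\cdot y'$ shows that $g$ is a toric isomorphism.
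\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The hypotheses depend only on the fans of the $X_i$, so they still hold over $\overline{\KK}$. The formation of $\Phi$ commutes with field extensions, and being an isomorphism can be checked after such an extension. We may thus assume that $\KK$ is algebraically closed.

Let $Y_1,\ldots,Y_m$ be the factors of $X$, listed with multiplicity. They satisfy $(a)$ by Lemma~\ref{lem factors}, and their tori provide $(b)$. By Lemma~\ref{lem structures}, two of them are isomorphic as varieties only when they are copies of the same $X_i$. Theorem~\ref{thm fixed} then says that $\Phi$ is surjective on $\KK$-points.

It remains to compare the scheme structures. Since the $Y_j$ have positive dimension, an element that permutes them non-trivially does not act as the identity. So $\ker\Phi$ lies in the open subgroup $\prod_j\aut_{Y_j}$. This subgroup acts faithfully on $X$, and hence $\Phi$ is a monomorphism. Lemma~\ref{lem diagonal}, applied to $G=\aut^0_X$, shows that the inclusion of $\aut^0_X$ in $\aut_X$ factors through $\Phi$. The scheme $\aut_X$ is a disjoint union of translates of $\aut_X^0$ by $\KK$-points, and these points lie in the image of $\Phi$. Thus $\Phi$ has a section as a morphism of schemes. A monomorphism with a section is an isomorphism.
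\end{proof}

\end{document}
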